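\documentclass[twocolumn,pre,aps]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{A Five-Loop Crossover Equation of State from the Critical Isochore
and the Coexistence Curve, with Application to $^3$He}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The high-order crossover functions of the three-dimensional $\phi^4$
model describe a fluid only on its critical isochore and coexistence
curve. We show that these functions determine the free energy at all
densities through five-loop order. On a family of straight segments in
the $(t,\Delta\rho^2)$ plane, the free energy is a quartic polynomial to
that order, and the end points fix its five coefficients. The resulting
equation of state is explicit and has no new adjustable parameter. It is
analytic in the one-phase region and reproduces the given
susceptibilities, specific heats, and coexistence curve exactly at every
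temperature. A shorter form is exact through three loops. With the
minimal-subtraction functions used for $^3$He, we prove that it has a
positive susceptibility everywhere. Published zero-field amplitudes give
$R_\chi=1.652(7)$ for the critical isotherm. For $^3$He we predict the
leading and first Wegner amplitudes of that isotherm.
\end{abstract}

\maketitle

\section{Introduction}

A fluid obeys pure power laws only very near its critical point. Most
measurements lie in a crossover region, where renormalization-group (RG)
theory predicts a gradual change toward classical behavior. Two
calculations of this crossover have been carried to five loops or more
in the three-dimensional $\phi^4$ model. One uses the
minimal-subtraction renormalization (MSR) of Dohm and co-workers
\cite{schloms,krause,halfkann,larin}, and the other uses massive
renormalization \cite{bbmn,bb02}. Zhong, Barmatz, and Hahn (ZBH)
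\cite{zbh} showed that the MSR expressions, with two fluid-dependent
parameters, describe $^3$He for reduced temperatures
$|t|\le2\times10^{-2}$. These expressions hold only on the critical
isochore and the coexistence curve. ZBH pointed out that a complete
equation of state was missing.

Complete crossover equations have been obtained in other ways. RG
matching was carried to three loops in the $\epsilon$ expansion
\cite{nicoll} and led to the crossover Landau model \cite{chen}.
Rudnick {\it et al}.\ tested a model built on the beta function against
the $^3$He data \cite{rudnick}. Truncated functional RG equations can be
solved numerically \cite{berges}. The crossover parametric model
\cite{agayan} and the crossover master model \cite{cmm} are
phenomenological. The latest master model uses 16 constants to match the
leading field-theoretic amplitudes. It still meets limitations at the
first correction to scaling, and it misses the classical susceptibility
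ratio. Guida and Zinn-Justin obtained an equation of state from the
five-loop series, but only at the fixed point \cite{gz97,gz98}. We know
of no equation of state that contains the five-loop crossover functions
exactly, or that keeps their order of accuracy at other densities.

In this paper we construct one that does both. Our variables extend the
parametric representation of Schofield and Josephson \cite{schofield}.
At the fixed point, its linear version is known to be exact to order
$\epsilon^2$, and one more term suffices at order $\epsilon^3$
\cite{bww}. Polynomial versions have been fitted to high-temperature
coefficients \cite{gz97,cprv} and to amplitudes on both sides of $T_c$
\cite{fzu,agayan}. The new element is a bound on the polynomial degree
that holds in three dimensions, at every loop order, and away from the
fixed point. It allows the coefficients to be expressed directly through
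the known crossover functions.

The paper has two parts. The first gives the equation of state, its
order of accuracy, its stability, and its critical amplitudes. The
second compares these amplitudes with independent results and applies
them to $^3$He. Longer derivations are in the Appendixes.

\section{Theoretical Expressions}

We start from
\begin{equation}
H_\phi=\int d^3x\,\bigl\{\tfrac12r_0\phi^2+\tfrac12(\nabla\phi)^2
+u_0\phi^4\bigr\}
\end{equation}
with infinite cutoff, where $r_0-r_{0c}=a_0t$ and $t=(T-T_c)/T_c$. Let
$\Phi(t,M)$ be the Helmholtz free energy density at
$\langle\phi\rangle=M$. The ordering field is
$h=\partial\Phi/\partial M$, and $\chi^{-1}=\partial h/\partial M$. For a
fluid in the units of ZBH, $M=\Delta\rho=\rho/\rho_c-1$, and $h$ is the
chemical potential, measured from its value at $\rho_c$, in units of
$P_c/\rho_c$.

\subsection{Zero-field functions}

The input consists of five functions at $h=0$. They are the
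susceptibilities $\chi_\pm(|t|)$, the squared coexistence density
$Y(|t|)=\Delta\rho_{L,V}^2$, and the two branches of the specific heat
$C(t)$. The signs $\pm$ refer to $t>0$ and $t<0$. In the MSR scheme they
depend on a flow parameter $0<l<\infty$ through \cite{zbh}
\begin{equation}\label{eq:msr}
\begin{aligned}
|t|&=t_0\,b_\pm\,l^{1/\nu}e^{-F_r},\\
\chi_\pm&=\chi_0\,l^{-\gamma/\nu}e^{-F_\phi}/f_\pm,\\
Y&=\phi_0^2\,l^{2\beta/\nu}f_\phi\,e^{-F_\phi},\\
C&=C_B+C_0\,l^{-\alpha/\nu}e^{2F_r}K_\pm .
\end{aligned}
\end{equation}
Here $F_{r,\phi}=\int_0^l(\zeta_{r,\phi}-\zeta_{r,\phi}^*)\,dl'/l'$. The
functions $\zeta_{r,\phi}$, $b_\pm$, $f_\pm$, $f_\phi$, and $K_\pm$ are
evaluated at the running coupling $u(l)$, which obeys
$l\,du/dl=\beta_u(u)$ and tends to $u^*$ as $l\to0$. The two fitted
parameters of ZBH fix $t_0$, $\chi_0$, $\phi_0$, and $C_0$.

The construction does not depend on this scheme. We need only that the
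five functions are analytic for $t\ne0$, that $\chi_\pm$ and $Y$ are
positive, that $C$ is integrable at $t=0$, and that
\begin{equation}\label{eq:j}
j(\sigma)\equiv3\,\frac{d\ln Y(\sigma)}{d\ln\sigma}-1
=6\beta_{\rm eff}-1>0 .
\end{equation}
Appendix~\ref{app:bounds} shows that $j\ge0.48$ for the functions of ZBH.
The zero-field free energy, up to a linear background, is
\begin{equation}\label{eq:Phi0}
\Phi_0(t)=-\int_0^t(t-t')\,C(t')\,dt' .
\end{equation}

\subsection{Parametric variables}

We introduce $\sigma>0$ and $0\le x\le1$ by
\begin{equation}\label{eq:map}
t=\sigma(3x-1),\qquad M^2=(1-x)\,Y(\sigma).
\end{equation}
At fixed $\sigma$ this is a straight segment in the $(t,M^2)$ plane. It
starts on the coexistence curve at $t=-\sigma$, crosses the critical
isotherm at $x=1/3$, and ends on the critical isochore at $t=2\sigma$.
In Landau theory the correlation length is constant on each segment.
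From now on $Y$, $j$, and $\chi_-$ are taken at $\sigma$, and $\chi_+$ at
$2\sigma$, unless an argument is shown. A dot means $\sigma\,d/d\sigma$.

Define
\begin{equation}
{\cal D}=\sigma\partial_\sigma+(\tfrac13-x)\partial_x,\qquad
J=j(1-x)+2x .
\end{equation}
Then
\begin{equation}\label{eq:DM}
{\cal D}t=0,\qquad{\cal D}M^2=YJ/3>0 .
\end{equation}
Thus $M^2$ increases strictly with $\sigma$ on every isotherm. It starts
from $0$ for $t\ge0$ and from $Y(|t|)$ for $t<0$, and it tends to
infinity. The limits $\sigma\to0$ and $\sigma\to\infty$ follow because
$Y/\sigma^{1/3}$ increases, by Eq.~(\ref{eq:j}). Hence
Eq.~(\ref{eq:map}) covers the one-phase region and its boundary exactly
once, except for the critical point. The Jacobian has magnitude
$\sigma YJ\ne0$, so $\sigma$ and $x$ are analytic in $t$ and $M^2$.

\subsection{Free energy}

Four combinations of the input functions are needed:
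\begin{align}
p_-&=\frac{j^2Y}{8\chi_-},\qquad p_+=\frac{Y}{2\chi_+},\\
I_0&=3\sigma\int_{-\sigma}^{2\sigma}[C(-\sigma)-C(t)]\,dt,\\
I_1&=\int_{-\sigma}^{2\sigma}(2\sigma-t)[C(-\sigma)-C(t)]\,dt .
\end{align}
Our free energy in the one-phase region is
\begin{equation}\label{eq:Phi}
\Phi=\Phi_0(-\sigma)+3\sigma\Phi_0'(-\sigma)\,x+c_2x^2+c_3x^3+c_4x^4,
\end{equation}
with
\begin{equation}\label{eq:c}
\begin{aligned}
c_2&=p_--\tfrac92\sigma^2C(-\sigma),\\
c_3&=4I_1-I_0-2p_-+p_+,\\
c_4&=I_0-3I_1+p_--p_+ .
\end{aligned}
\end{equation}
In the two-phase region $\Phi=\Phi_0(t)$. The coefficients are analytic
for $\sigma>0$. Therefore $\Phi$ is analytic in $t$ and $M^2$ throughout
the one-phase region, including the critical isotherm at $M\ne0$.

To see that the input is reproduced, write Eq.~(\ref{eq:Phi}) as
\begin{equation}\label{eq:split}
\Phi=H(x)+p_-x^2(1-x)^2+p_+x^3(1-x).
\end{equation}
Subtract from $\Phi_0(t)$ its quadratic Taylor polynomial at
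$t=-\sigma$. The remainder has the value $I_1$ and the $x$ derivative
$I_0$ at $x=1$, and so does $(4I_1-I_0)x^3+(I_0-3I_1)x^4$. Hence
$H-\Phi_0(t)$ is $O(x^3)$ at $x=0$ and $O((1-x)^2)$ at $x=1$. Near $x=1$
this gives
\begin{equation}\label{eq:endplus}
\Phi=\Phi_0(t)+\frac{M^2}{2\chi_+(t)}+O(M^4).
\end{equation}
Near $x=0$, let $M_0^2=Y(|t|)$. Equation~(\ref{eq:map}) gives
$M^2-M_0^2=jYx+O(x^2)$, so that
\begin{equation}\label{eq:endminus}
\Phi=\Phi_0(t)+\frac{(M-M_0)^2}{2\chi_-(|t|)}+O((M-M_0)^3).
\end{equation}
The coexistence curve, both susceptibilities, and both specific heats
are thus recovered exactly at every temperature. Any fit made with
Eq.~(\ref{eq:msr}) carries over unchanged.

Conversely, Eqs.~(\ref{eq:endplus}) and (\ref{eq:endminus}) impose five
conditions on a function of $x$. Equation~(\ref{eq:Phi}) is the unique
quartic that meets them, that is, the Hermite interpolant. A background
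polynomial in $t$ of degree at most four passes through it unchanged.

\subsection{Chemical potential and response functions}

Equation~(\ref{eq:DM}) gives $h=6M\,{\cal D}\Phi/(YJ)$. Differentiation
of Eq.~(\ref{eq:Phi}) shows that $3{\cal D}\Phi=x\,n(x)$, where $n$ is a
cubic with $n(0)=2p_-$. Its coefficients of $x^2$ and $x^3$ are
\begin{equation}
n_2=3\dot c_3-9c_3+4c_4,\qquad n_3=3\dot c_4-12c_4 .
\end{equation}
Equation~(\ref{eq:endplus}) gives $n(1)=2p_+$. These four values
determine $n$, and the equation of state is
\begin{equation}\label{eq:h}
h=Mxq,\quad q=(1-x)q_-+xq_++\frac{x(1-x)}{J}\,R,
\end{equation}
where
\begin{gather}
q_-=\frac{j}{2\chi_-},\qquad q_+=\frac1{\chi_+},\\
R=(2-j)(q_+-q_-)-\frac2Y\,[n_2+n_3(1+x)] .
\end{gather}
A second application of ${\cal D}$ gives
\begin{equation}\label{eq:chi}
\frac J\chi=[2(1-2x)^2+jx(1-x)]\,q+6x(1-x)\,{\cal D}q .
\end{equation}
The specific heat on any isochore is $-\partial_t^2\Phi$, where
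\begin{equation}
\partial_t\big|_M=\frac1{\sigma J}
\Bigl[\sigma\partial_\sigma+\frac{j+1}3(1-x)\partial_x\Bigr].
\end{equation}
We call Eq.~(\ref{eq:h}) with $R$ omitted the short form,
\begin{equation}\label{eq:short}
h=Mx\Bigl[\frac{(1-x)\,j}{2\chi_-}+\frac{x}{\chi_+}\Bigr].
\end{equation}
It needs no integration and reproduces $Y$ and $\chi_\pm$ exactly.

\subsection{Order of accuracy}\label{sec:order}

Let $m_0^2=2a_0\sigma$ and $\lambda=u_0/(4\pi m_0)$. The loop expansion
is a series in $\lambda$ whose coefficients are polynomials in
$\ln\lambda$. Measure $t$, $M^2$, and $\Phi$ in the units $\sigma$,
$m_0^2/u_0$, and $m_0^4/u_0$. We call a function exact through $L$ loops
if it has such an expansion, differentiable term by term, that agrees
with the $\phi^4$ model through order $\lambda^L$. Free energies are
compared up to one quadratic background in $t$, common to both sides of
$T_c$.

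Appendix~\ref{app:degree} proves that the free energy of the $\phi^4$
model on the segments (\ref{eq:map}) has the form
\begin{equation}\label{eq:degree}
\begin{gathered}
\Phi=\frac{m_0^4}{u_0}\sum_{N\ge0}\lambda^N\,\Pi_N(x,\ln\lambda),\\
\deg_x\Pi_N\le\max(2,N-1),
\end{gathered}
\end{equation}
where the $\Pi_N$ are polynomials. All terms with $N\le5$ are therefore
reproduced by quartic interpolation. This gives the main result.

{\em If $\Phi_0$, $\chi_\pm$, and $Y$ are exact through $L\le5$ loops,
then Eq.~(\ref{eq:Phi}) and its derivatives with respect to $t$ and $M^2$
are exact through $L$ loops, uniformly in $0\le x\le1$.}

The five-loop zero-field series are known
\cite{krause,halfkann,larin,bbmn}, and they have been resummed over the
whole crossover \cite{bb02}. Any resummation that preserves the known
terms may be used. When $\Phi_0$ is obtained from an approximate $C$,
two integration constants must also agree across $T_c$.
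Appendix~\ref{app:const} shows how to arrange this. The compact formulas
printed by ZBH keep only the lowest terms of the series and are matched
to resummed values at $u^*$. An equation of state built from them has
their lower formal order.

The degree bound has three further consequences. First, the short form
is exact through three loops, and its linear version $h=Mx/\chi_+$
through two (Appendix~\ref{app:degree}). Second, $c_4$ vanishes through
four loops and $c_3$ through three. The measurable zero-field functions
therefore obey
\begin{equation}\label{eq:relations}
I_1=p_-,\qquad I_0=p_++2p_-
\end{equation}
through three loops. Third, the order can be raised. If the coefficients
of $M^4,\dots,M^{2k+2}$ in $\Phi$ are also known for $t>0$, they fix $k$
added terms $x^3(1-x)^2,\dots,x^3(1-x)^{k+1}$. The interpolation is then
exact through $5+k$ loops.

There is also an error formula outside perturbation theory. Suppose the
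input is exact and the true free energy has five continuous derivatives
on a segment. The Hermite remainder formula bounds the error of
Eq.~(\ref{eq:Phi}) by
\begin{equation}
\frac{x^3(1-x)^2}{120}\max|\partial_x^5\Phi|
\le2.9\times10^{-4}\max|\partial_x^5\Phi| .
\end{equation}

\subsection{Stability}\label{sec:stab}

By Eq.~(\ref{eq:chi}), the susceptibility is positive wherever
\begin{equation}\label{eq:stable}
q>0,\qquad{\cal D}q\ge0 .
\end{equation}
For the short form $q>0$, and
\begin{align}
{\cal D}q={}&[(1-x)\dot q_-+(x-\tfrac13)q_-]\nonumber\\
&+[x\dot q_++(\tfrac13-x)q_+] .
\end{align}
Both brackets are nonnegative if $\dot q_-/q_-\ge1/3$ and
$\dot q_+/q_+\ge2/3$. For the functions of ZBH,
Appendix~\ref{app:bounds} gives the lower bounds $0.53$ and $0.97$ for
all $\sigma$. The short form is therefore mechanically stable at every
temperature and density in the one-phase region.

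For the full form, Eq.~(\ref{eq:stable}) holds at large $\sigma$ when the
input has the Landau limit, since then $q\simeq2a_0\sigma$. We verify it
at small $\sigma$ for $^3$He in Sec.~\ref{sec:he}. We have not proved it
for the full form at intermediate $\sigma$.

\subsection{Critical amplitudes}

Near $T_c$ the input has the Wegner expansions
\begin{equation}
\begin{aligned}
\chi_\pm&=\Gamma_0^\pm|t|^{-\gamma}(1+\Gamma_1^\pm|t|^\Delta+\cdots),\\
Y^{1/2}&=B_0|t|^\beta(1+B_1|t|^\Delta+\cdots),\\
C&=A_0^\pm|t|^{-\alpha}(1+A_1^\pm|t|^\Delta+\cdots)+{\rm const},
\end{aligned}
\end{equation}
with $\alpha+2\beta+\gamma=2$. Apart from a background proportional to
$t^2$, Eq.~(\ref{eq:Phi}) is then $\sigma^{2-\alpha}$ times a series in
$\sigma^\Delta$. It has the scaling form, with Wegner corrections, at
every $x$.

On the critical isotherm we write, for $M>0$ and
$\delta=1+\gamma/\beta$,
\begin{equation}\label{eq:isotherm}
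h=D_0M^\delta\bigl[1+D_1(M/B_0)^{\Delta/\beta}+\cdots\bigr].
\end{equation}
The amplitudes, derived in Appendix~\ref{app:amp}, are
\begin{align}
D_0&=(\delta+1)\,W_0\,(\tfrac23B_0^2)^{-(\delta+1)/2},\label{eq:D0}\\
D_1&=(\tfrac32)^{\Delta/2\beta}\,\frac{2-\alpha+\Delta}{2-\alpha}
\Bigl[\frac{W_1}{W_0}-(\delta+1)B_1\Bigr].\label{eq:D1}
\end{align}
With $j^*=6\beta-1$, the constants in these expressions are
\begin{align}
W_0={}&\Omega(\alpha;A_0^\pm)+S_-+S_+,\\
W_1={}&\Omega(\alpha-\Delta;A_0^\pm A_1^\pm)
+S_+(2B_1-2^\Delta\Gamma_1^+)\nonumber\\
&+S_-[(2+12\Delta/j^*)B_1-\Gamma_1^-],\\
S_-={}&\frac{j^{*2}B_0^2}{162\,\Gamma_0^-},\qquad
S_+=\frac{2^\gamma B_0^2}{81\,\Gamma_0^+},
\end{align}
and
\begin{equation}\label{eq:Omega}
\Omega(a;A^\pm)=\frac{2(1+a)\,[(2-3a)A^--2^{1-a}A^+]}{27(1-a)(2-a)} .
\end{equation}

\subsection{Universal amplitude ratios}

Let $U_0=A_0^+/A_0^-$, $U_2=\Gamma_0^+/\Gamma_0^-$, and
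$R_c=\alpha A_0^+\Gamma_0^+/B_0^2$. In units with $B_0=\Gamma_0^+=1$ we
have $A_0^+=R_c/\alpha$, $A_0^-=A_0^+/U_0$, and $\Gamma_0^-=1/U_2$. The
ratio $R_\chi=\Gamma_0^+D_0B_0^{\delta-1}$ then follows from zero-field
ratios alone,
\begin{equation}\label{eq:Rchi}
R_\chi=(\delta+1)(\tfrac32)^{(\delta+1)/2}\,W_0 .
\end{equation}
In the same units, the term of $\Phi$ quartic in $M$ at $t>0$ is
$R_4t^{\gamma-2\beta}M^4/24$. Evaluating $\partial_x^2\Phi$ at $x=1$ and
$\sigma=1$ gives
\begin{align}\label{eq:R4}
R_4=12\cdot2^{2\beta-\gamma}\bigl[&2c_2+6c_3+12c_4\nonumber\\
&+9\cdot2^{-\alpha}A_0^++3\gamma\,2^{\gamma-1}\bigr].
\end{align}

\section{Tests and Application}

All numbers below come from inserting published amplitudes in the closed
expressions above. No new fit is made.

\subsection{Comparison with the $\epsilon$ expansion}

The short form gives
\begin{equation}\label{eq:Rshort}
R_\chi=3^{(\delta-3)/2}\,2^{\gamma+(1-\delta)/2}
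\Bigl[\frac13+\frac23\,\frac{j^*U_2}{2^{\gamma+1}}\Bigr].
\end{equation}
The vertex counting behind Eq.~(\ref{eq:degree}) does not involve the
dimension, so the $\epsilon$ expansion offers an independent three-loop
check. Equation (4.22a) of ref.~\cite{gz97} states that
$j^*U_2/2^{\gamma+1}=1+k\epsilon^3+O(\epsilon^4)$, where
\begin{equation}
k=\tfrac1{48}+\tfrac1{24}\Lambda-\tfrac1{12}\zeta(3),\qquad
\Lambda=1.17195\ldots
\end{equation}
The bracket in Eq.~(\ref{eq:Rshort}) is then
$1+[\frac1{72}+\frac1{36}\Lambda-\frac1{18}\zeta(3)]\epsilon^3$. This is
exactly the known result, Eq.~(4.24) of that reference.

\subsection{Comparison with lattice results}

The running coupling is largest at the fixed point, which makes it a
demanding test. Hasenbusch's zero-field simulations \cite{hasenbusch}
give $U_0=0.536(2)$, $U_2=4.713(7)$,
$Q_+=\alpha A_0^+(\xi_0^+)^3=0.01899(10)$, and
$Q_c=(\xi_0^+)^3B_0^2/\Gamma_0^+=0.3293(2)$, with $\alpha=0.10994$ and
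$\gamma=1.23719$. Hence $R_c=Q_+/Q_c=0.05767(31)$. These values assume no
parametric model. At $\sigma=1$ they give
\begin{equation}
c_2=-3.8626,\quad c_3=-0.0113,\quad c_4=0.0013 .
\end{equation}
The two coefficients that begin at four and five loops are indeed small.
Equations~(\ref{eq:Rchi}) and (\ref{eq:R4}) yield
\begin{equation}
R_\chi=1.652(7),\qquad R_4=7.78(16).
\end{equation}
The errors are those of $U_0$, $U_2$, and $R_c$, treated as independent
at fixed exponents.

The ratio $R_4$ can be found separately as $g_4^+Q_c$. The
high-temperature series value $g_4^+=23.56(2)$ \cite{cprv} gives
$R_4=7.758(8)$, in agreement with our prediction. Used as a sixth input,
this value adds $-0.0013\,x^3(1-x)^2$ to $\Phi$ and lowers $R_\chi$ by
only $0.0004$. Table~\ref{table:R} shows the successive approximations.
Our $R_\chi$ is consistent with the series estimate $1.660(4)$
\cite{cprv} and the field-theoretic estimate $1.669(18)$ \cite{gz98}.
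All three lie below the value $1.723(13)$ from a simulation in a field
\cite{engels}.

\begin{table}
\caption{\label{table:R}Successive approximations to $R_\chi$ with the
central input values given in the text.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Input & Exact through & $R_\chi$\\ \hline
$Y,\ \chi_+$ & 2 loops & 1.694\\
$Y,\ \chi_\pm$ & 3 loops & 1.647\\
$Y,\ \chi_\pm,\ C$ & 5 loops & 1.6519\\
$Y,\ \chi_\pm,\ C,\ R_4$ & 6 loops & 1.6515\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Predictions for $^3$He}\label{sec:he}

Table~\ref{table:he} lists the amplitudes from the joint fit of ZBH. We
use their exponents $\alpha=0.109$, $\gamma=1.2396$, and $\Delta=0.504$,
and we take $\beta=0.3257$ from scaling.

\begin{table}
\caption{\label{table:he}Dimensionless amplitudes of $^3$He from
ref.~\cite{zbh}.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & $\Gamma^+$ & $\Gamma^-$ & $A^+$ & $A^-$ & $B$\\ \hline
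Leading & 0.146 & 0.0296 & 3.77 & 7.05 & 1.019\\
First Wegner & 1.13 & 4.95 & 1.01 & 0.94 & 0.93\\
\end{tabular}
\end{ruledtabular}
\end{table}

The two sides of Eqs.~(\ref{eq:relations}), divided by
$\sigma^{2-\alpha}$, are
\begin{equation}
\begin{aligned}
I_1&:\ 3.87+11.56\,\sigma^\Delta,\\
p_-&:\ 3.99+11.20\,\sigma^\Delta,\\
I_0&:\ 16.17+23.86\,\sigma^\Delta,\\
p_++2p_-&:\ 16.38+24.56\,\sigma^\Delta .
\end{aligned}
\end{equation}
The three-loop relations thus hold to about 3\% in both the leading
terms and the first corrections.

As $\sigma\to0$, Eq.~(\ref{eq:h}) becomes
\begin{equation}
\frac q{\sigma^\gamma}=16.12+0.06x
+\frac{x(1-x)(1.82x-1.00)}{0.954+1.046x} .
\end{equation}
The right side exceeds $15.8$, and its derivative is less than $2$ in
magnitude. Hence ${\cal D}q/q>\gamma-0.09$. The stability condition
(\ref{eq:stable}) holds with a wide margin, and by continuity it holds
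for all sufficiently small $\sigma$.

For the critical isotherm we find $W_0=0.6387$ and $W_1=0.755$. The
prediction is
\begin{equation}\label{eq:he}
|h|=10.8\,|\Delta\rho|^{4.806}
\Bigl[1-7.3\Bigl(\frac{|\Delta\rho|}{1.019}\Bigr)^{1.547}+\cdots\Bigr].
\end{equation}
The correction is already about 7\% at $|\Delta\rho|=0.05$, and it lowers
the effective exponent $\delta$. The corresponding universal ratio is
$D_1/\Gamma_1^+\simeq-6.5$. ZBH noted that their Wegner amplitudes may
have sizable systematic errors, and $D_1$ inherits them.

\section{Discussion}

We have extended the crossover description of ZBH from two lines of the
phase diagram to all densities. The extension adds no parameter, changes
none of the fitted curves, and loses no accuracy through five loops.
Because the input is reproduced identically, its leading amplitudes, its
Wegner amplitudes of every order, and its classical limit are all
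matched at once. This removes the mismatches of the phenomenological
parametric models \cite{agayan,cmm}. Improved zero-field functions from
any scheme can be inserted directly.

The five-loop statement concerns perturbation theory. At the fixed
point, the accuracy is supported by the comparisons above, but we have
no rigorous bound on $\partial_x^5\Phi$. Global stability is proved for
the short form only. The model omits liquid-vapor asymmetry, finite
cutoff effects, and the essential singularity at coexistence, and we
have not treated the correlation length at general density.

Measurements along isotherms or off-critical isochores would test the
theory with every parameter fixed in advance. Equation~(\ref{eq:he}) is
the simplest such test. Equation~(\ref{eq:h}) also determines the density
profile in gravity, so the stratification seen by ZBH close to $T_c$ can
now be calculated within the model used for their fit.

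\appendix

\section{Derivation of the Order of Accuracy}\label{app:degree}

Let $r=a_0t$ and $m^2=r+12u_0M^2$. We use the standard loop expansion in
three dimensions \cite{schloms,halfkann,bbmn}. Once $r_0$ is written as
$r+r_{0c}$, the free energy is finite order by order, apart from a linear
background in $r$. The shift $r_{0c}$ is proportional to $u_0^2$. Its
finite part is not calculable in perturbation theory, but its value
plays no role here.

The free energy is $\frac12rM^2+u_0M^4$ plus the one-particle-irreducible
vacuum graphs with propagator mass $m$. A graph has $V_3$ cubic vertices
proportional to $u_0M$, $V_4$ quartic vertices proportional to $u_0$, and
$V_2$ insertions of $r_{0c}$. The number of line ends is even, so
$V_3=2k$. Each insertion counts as two loops, and the order of the graph
is
\begin{equation}
L=1+k+V_4+2V_2 .
\end{equation}
Hence $k\le L-1$. By dimensional analysis the sum of the terms of order
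$L\ge1$ is
\begin{equation}\label{eq:PhiL}
u_0^{L-1}\sum_{k=0}^{L-1}(u_0M^2)^k\,m^{4-L-2k}\,
P_{Lk}\Bigl(\ln\frac m{u_0}\Bigr),
\end{equation}
with polynomials $P_{Lk}$. The term $\frac12r_{0c}M^2$ has this form
with $L=2$ and $k=1$. The one-loop term is $-m^3/12\pi$.

The coexistence condition is
\begin{equation}
h/M=r+4u_0M^2-3u_0m/\pi+\cdots=0 .
\end{equation}
Solving it by iteration at $r=-m_0^2/2$ gives
\begin{equation}
Y=\frac{m_0^2}{8u_0}(1+\kappa),\qquad\kappa=24\lambda+\cdots,
\end{equation}
where $\kappa$ does not depend on $x$. On the segment (\ref{eq:map}) we
then have
\begin{equation}\label{eq:mass}
\begin{aligned}
u_0M^2&=\tfrac18m_0^2(1+\kappa)(1-x),\\
m^2&=m_0^2\bigl[1+\tfrac32\kappa(1-x)\bigr].
\end{aligned}
\end{equation}
The mass depends on $x$ only through the product $\kappa(1-x)$. This is
the reason for choosing the end points $-\sigma$ and $2\sigma$.

Insert Eq.~(\ref{eq:mass}) in the $(L,k)$ term of Eq.~(\ref{eq:PhiL}),
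and expand the power and the logarithms of $m$ in $\kappa(1-x)$. The
$n$th term has degree $k+n$ in $x$. It contributes only at orders
$\lambda^N$ with $N\ge L+n$. Since $k\le L-1$, its degree is at most
$N-1$. The Landau term $\frac12rM^2+u_0M^4$ is exactly quadratic in $x$.
This proves Eq.~(\ref{eq:degree}).

The true free energy obeys Eqs.~(\ref{eq:endplus}) and
(\ref{eq:endminus}) with the true zero-field functions. With that input,
Eq.~(\ref{eq:Phi}) is therefore its Hermite interpolant. Interpolation
is linear and leaves every polynomial of degree at most four unchanged.
It thus reproduces $\Pi_0,\dots,\Pi_5$.

Now change the input at order $\lambda^{L+1}$. The operator
$\sigma\,d/d\sigma=-\frac12\lambda\,d/d\lambda$ does not lower the order
of a series. The integrals $I_0$ and $I_1$ are combinations of $\Phi_0$
and its derivatives at $-\sigma$ and $2\sigma$. Hence the coefficients in
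Eq.~(\ref{eq:Phi}) and the map (\ref{eq:map}) change only at order
$\lambda^{L+1}$. Since $J=2+O(\lambda)$ uniformly in $x$, the same holds
for the inverse map and for derivatives with respect to $t$ and $M^2$.
This proves the main result of Sec.~\ref{sec:order}.

For the short form, consider $h/M=2\,\partial\Phi/\partial M^2$.
Differentiating Eq.~(\ref{eq:PhiL}) at fixed $r$ does not raise $k$, and
the Landau term is now linear in $x$. The order-$N$ term of $h/M$
therefore has degree at most $\max(1,N-1)$. Through three loops $h/M$ is
quadratic in $x$. By Eqs.~(\ref{eq:endplus}) and (\ref{eq:endminus}), it
vanishes at $x=0$ with slope $q_-$ and equals $q_+$ at $x=1$. This is
Eq.~(\ref{eq:short}). Through two loops it is linear and equals $xq_+$.

As a check, direct calculation at one loop gives $j=2-36\lambda$,
$\chi_+^{-1}=m_0^2(1-12\lambda)$, and $\chi_-^{-1}=m_0^2(1+6\lambda)$.
In units of $m_0^4/16u_0$ this means $p_-=1-6\lambda$ and
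$p_+=1+12\lambda$. The zero-field free energy is $-r^{3/2}/12\pi$ above
$T_c$ and $-r^2/16u_0-(2|r|)^{3/2}/12\pi$ below. It gives
$I_1=1-6\lambda$ and $I_0=3$, in agreement with
Eqs.~(\ref{eq:relations}).

\section{Integration of the Specific Heat}\label{app:const}

Suppose that $C$ is exact through five loops. After removal of the
constant background, its error at large $|t|$ is $O(|t|^{-3})$, up to
logarithms. Equation~(\ref{eq:Phi0}) then differs from the five-loop
series of Appendix~\ref{app:degree} at $h=0$ by
\begin{equation}
k_0^\pm+k_1^\pm t+O(|t|^{-1}),\qquad t\to\pm\infty,
\end{equation}
again up to logarithms. The last term is of six-loop order. Thus
$\Phi_0$ is exact through five loops precisely when
\begin{equation}\label{eq:match}
k_0^+=k_0^-,\qquad k_1^+=k_1^- .
\end{equation}
The true specific heat satisfies these conditions, because the free
energy and entropy are continuous at $T_c$. Separate resummations above
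and below $T_c$ need not satisfy them exactly.

They can always be restored. In Eq.~(\ref{eq:msr}), replace $K_\pm$ by
\begin{equation}
K_\pm+e_\pm\,u^5(u^*-u)^2 .
\end{equation}
This adds $e_+g_+(t)+e_-g_-(t)$ to $C$, where $g_\pm$ is positive for
$\pm t>0$ and zero otherwise. At large $|t|$, $g_\pm=O(|t|^{-3})$, which
is of six-loop order. At small $|t|$, $g_\pm=O(|t|^{2\Delta-\alpha})$, so
$A_0^\pm$, $A_1^\pm$, and the background are unchanged.

By Eq.~(\ref{eq:Phi0}), a change $\delta C$ shifts $k_1^+-k_1^-$ by
$-\int\delta C\,dt$ and $k_0^+-k_0^-$ by $\int t\,\delta C\,dt$.
Equations~(\ref{eq:match}) are thus linear in $e_\pm$, with determinant
\begin{equation}
\int g_-\,dt\int tg_+\,dt-\int g_+\,dt\int tg_-\,dt>0 .
\end{equation}
They fix $e_\pm$ uniquely, without reference to any fluid.

\section{Bounds on the MSR Functions}\label{app:bounds}

The functions used by ZBH for $0<u\le u^*=0.040485$ are
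\begin{align*}
\beta_u&=-u(1-g),\qquad g=36u\,\frac{1+14.10u}{1+31.85u},\\
\zeta_r&=12u-120u^2+3075u^3-30390u^4,\\
\zeta_\phi&=-24u^2+37.5u^3,\\
b_+&=\tfrac32-b_-=1+20.32u^2\ln(6.24u),\\
f_+&=1-\tfrac{92}9u^2(1+9.68u),\\
1/f_-&=1-18u+159.56u^2(1-11.18u),\\
f_\phi&=(1+0.702u)/(8u).
\end{align*}
ZBH take the leading exponents from ref.~\cite{gz98}. This amounts to
adding positive constants smaller than $0.004$ to $\zeta_r$ and
$\zeta_\phi$. The bounds below hold with or without these constants,
while the Landau limit requires that they be omitted. Primes denote
$d/du$.

The function $g$ is concave, with $g(0)=0$, $g(u^*)=1$, and $g'>15.9$.
Hence $u/u^*\le g\le1$ and $0\le ug'\le g$. It follows that
\begin{equation}
0\le-\beta_u\le\min(u,0.0102),\qquad|\beta_u'|\le1 .
\end{equation}
We have $\zeta_r'=12-u(240-9225u+121560u^2)$, and the quadratic lies
between $0$ and $240$. Thus $0<\zeta_r'\le12$ and $0\le\zeta_r\le0.42$.
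Also $-0.04\le\zeta_\phi\le0.004$ and $|\zeta_\phi'|\le2$. With
$v=6.24u<0.253$,
\begin{equation}
\begin{aligned}
b_+'&=3.256\,v(2\ln v+1),\\
ub_+''&=3.256\,v(2\ln v+3).
\end{aligned}
\end{equation}
Their magnitudes are largest at $\ln v=-3/2$ and $-5/2$. Hence
$-1.46\le b_+'\le0$, $|ub_+''|\le0.54$, $b_+\ge0.95$, and $b_-\ge1/2$.

The logarithmic derivative of $|t|$ with respect to $l$ is
$z_\pm=2-\zeta_r+\beta_ub_\pm'/b_\pm$. It satisfies
\begin{equation}
1.58\le z_+\le2.02,\qquad1.55\le z_-\le2 .
\end{equation}
So $|t|$ increases from $0$ to $\infty$ with $l$, and the five functions
are analytic for $t\ne0$. Next,
\begin{equation}
w\equiv\frac{d\ln Y}{d\ln l}=1-\zeta_\phi+\frac{1-g}{1+0.702u}\ge0.99 .
\end{equation}
This gives $j=3w/z_--1\ge0.48$.

The effective susceptibility exponents are
\begin{equation}
\gamma_\pm=(2+\zeta_\phi+\beta_uf_\pm'/f_\pm)/z_\pm .
\end{equation}
Since $f_+$ is positive and decreasing,
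$\dot q_+/q_+=\gamma_+\ge1.96/2.02>0.97$. The function $1/f_-$ exceeds
$0.41$, and its slope lies between $-18$ and $0$. Hence
$|\beta_uf_-'/f_-|<0.45$ and $\gamma_->0.75$.

Finally, $w'\le2-15.9/1.03<0$, and
\begin{equation}
|z_-'|\le12+\frac{1.46+0.54}{0.5}+\frac{0.0102\times1.46^2}{0.25}<16.1 .
\end{equation}
Since $\beta_uw'\ge0$ and $(j+1)/j<3.1$,
\begin{align}
\frac{d\ln j}{d\ln\sigma}&=\frac{j+1}{j}\,\frac{\beta_u}{z_-}
\Bigl(\frac{w'}w-\frac{z_-'}{z_-}\Bigr)\nonumber\\
&\ge-\frac{3.1\times0.0102\times16.1}{1.55^2}>-0.22 .
\end{align}
Therefore $\dot q_-/q_-=\gamma_-+d\ln j/d\ln\sigma>0.53$, as used in
Sec.~\ref{sec:stab}.

\section{Derivation of the Isotherm Amplitudes}\label{app:amp}

The function $H$ in Eq.~(\ref{eq:split}) is linear in $C$. A term
$A^\pm|t|^{-a}$ in $C$ contributes
\begin{align}
\frac{I_0}{\sigma^{2-a}}={}&\Bigl(9-\frac3{1-a}\Bigr)A^-
-\frac{3\cdot2^{1-a}}{1-a}A^+,\\
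\frac{I_1}{\sigma^{2-a}}={}&\Bigl(\frac92-\frac2{1-a}-\frac1{2-a}\Bigr)A^-
\nonumber\\
&-\frac{2^{2-a}}{(1-a)(2-a)}A^+ .
\end{align}
At $x=1/3$ the quadratic Taylor polynomial of $\Phi_0$ contributes
$aA^-\sigma^{2-a}/[2(2-a)]$ to $H$, and the cubic and quartic terms add
$(9I_1-2I_0)/81$. The sum is $\Omega(a;A^\pm)\,\sigma^{2-a}$, with
$\Omega$ given by Eq.~(\ref{eq:Omega}). A constant in $C$ contributes
nothing.

The other two terms of Eq.~(\ref{eq:split}) give $(4p_-+2p_+)/81$. Using
$j=j^*+6\Delta B_1\sigma^\Delta+\cdots$, we obtain
\begin{equation}
\Phi(0,M)=\sigma^{2-\alpha}(W_0+W_1\sigma^\Delta+\cdots).
\end{equation}
On this isotherm $M^2=2Y/3$. Define $s$ by $M=(2/3)^{1/2}B_0s^\beta$, so
that $\sigma=s(1-B_1s^\Delta/\beta+\cdots)$. Since
$(2-\alpha)/\beta=\delta+1$, to first order in $s^\Delta$,
\begin{equation}
\frac{\Phi(0,M)}{W_0s^{2-\alpha}}=
1+\Bigl[\frac{W_1}{W_0}-(\delta+1)B_1\Bigr]s^\Delta .
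\end{equation}
Differentiation with respect to $M$ gives
Eqs.~(\ref{eq:isotherm})--(\ref{eq:D1}).

\end{document}
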